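\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\APS}{\mathrm{APS}}

\title{Half of the maximin share for subadditive valuations under random relabeling of the items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When $m$ indivisible items are divided among $n$ agents with subadditive valuations, no more than half of the maximin share (MMS) can be promised to every agent. The best worst-case guarantee in the literature is $\frac18$, and it is open whether $\frac12$ is always attainable.

We prove that $\frac12$ is attainable for almost every labeling of every instance. Fix arbitrary subadditive valuations, and permute the items at random, independently for each agent. With probability $1-O(m^{-1/5})$, uniformly in $n$ and in the valuations, some allocation gives every agent half of her MMS, and even half of her anyprice share. The ratio $\frac12$ is best possible in this model. When the MMS bundles are large, less randomness suffices: the MMS partitions may be adversarial, with items permuted only inside each bundle. We do not settle the worst-case question.
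\end{abstract}

\section{Introduction}\label{sec:intro}

A central question in fair division is how much can be promised to each agent when the goods cannot be split. We study it for a set $\M$ of $m$ items and $n$ agents of equal entitlements. Agent $i$ has a valuation $v_i:2^{\M}\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. All valuations in this paper have the following two properties.
\begin{itemize}
\item \textbf{Monotonicity.} If $S\subseteq T$ then $v_i(S)\le v_i(T)$.
\item \textbf{Subadditivity.} $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S$ and $T$.
\end{itemize}

The \emph{maximin share}~\cite{Budish} of agent $i$ is
\[
\MMS_i=\max_{(P_1,\dots,P_n)}\ \min_j v_i(P_j),
\]
where the maximum is over partitions of $\M$ into $n$ bundles. A maximizer is an \emph{MMS partition}. The \emph{anyprice share}~\cite{BEF}, denoted $\APS_i$, is the largest $z$ for which some distribution over bundles of value at least $z$ contains each item with probability at most $\frac1n$. We call such a distribution an \emph{APS distribution}. Drawing a uniform bundle from an MMS partition shows that $\APS_i\ge\MMS_i$. An allocation consists of disjoint sets $A_1,\dots,A_n$. It is $\alpha$-MMS if $v_i(A_i)\ge\alpha\MMS_i$ for all $i$, and $\alpha$-APS is defined likewise.

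Ghodsi et al.~\cite{GHS} showed that no ratio above $\frac12$ can be guaranteed. Feige and Huang~\cite{FH} obtained the ratio $\frac1{14\log n}$, and a sequence of improvements led to the ratio $\frac18$ of Feige and Fine~\cite{FF}. Feige and Fine also show that the optimal ratio is $\frac1k$ for an integer $k$, and ask whether $k=2$.

We do not answer this question, nor do we improve the worst-case ratio. We determine the optimal ratio in the \emph{random relabeling} model of Benad\`e, Halpern, Psomas and Verma~\cite{BHPV}. An adversary chooses valuations $u_1,\dots,u_n$. Independent uniform permutations $\sigma_1,\dots,\sigma_n$ of $\M$ are then drawn, and agent $i$ has the valuation $v_i(S)=u_i(\sigma_i(S))$. Each valuation remains arbitrary, and its shares do not change. Only the way in which different valuations line up is random.

\begin{theorem}\label{thm:main}
For all $n$, $m$ and subadditive $u_1,\dots,u_n$, the randomly relabeled instance has a $\frac12$-APS allocation, and hence a $\frac12$-MMS allocation, with probability $1-O(m^{-1/5})$. If $m\ge2n$, the failure probability is also $O(e^{-n/512})$.
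\end{theorem}

All implied constants in this paper are absolute. The ratio is exactly $\frac12$, and there is no assumption on the values of single items. By conditioning, the theorem applies whenever the agents draw subadditive valuations independently from distributions that are invariant under renaming the items.

Under full relabeling, the MMS partitions of different agents are independent. Our second result shows that this is not needed when the bundles are large.

\begin{theorem}\label{thm:inside}
Fix subadditive $u_1,\dots,u_n$ and an MMS partition of each, in which every bundle has at least $s\ge1$ items. Let $v_i(S)=u_i(\sigma_i(S))$, where the $\sigma_i$ are independent and $\sigma_i$ is uniform among the permutations that map each bundle of the $i$th partition to itself. Then a $\frac12$-MMS allocation exists with probability $1-O(n^3s^{-1/4})$.
\end{theorem}

We use two allocation procedures. With many agents, each agent in turn takes a smallest remaining set that is worth half of her share. Each agent may need half of an average bundle, and the last one may need half of all items to be still free. There is thus no constant factor to spare, and we need a nearly exact exponential moment bound on the number of items taken.

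With few agents, the procedure has three steps: tentative allocation, repair, and contention resolution. Every agent first receives slightly more than half of the items of one valuable bundle. This need not give her half of its value, so she takes a few additional items. To their previous holders, these items look random. The following concentration property lets every agent make a small repair that also withstands the repairs of the others.

\begin{proposition}\label{prop:stable}
Let $u$ be a subadditive valuation on a set $B$ of $s$ items, and let $0<\rho\le\eta\le\frac12$. Call $Y\subseteq B$ \emph{stable} if, when each of its items is deleted independently with probability $\rho$, the remainder has value at least $u(B)/2$ with probability at least $1-4\rho/\eta$. Let $X$ be a uniform subset of $B$ of a fixed size that is at least $(\frac12+\eta)s$. For every $\lambda\ge0$, with probability at least $1-2e^{-2\lambda^2}$ there is a stable set $Y$ with $|Y\setminus X|\le(1+\lambda)\sqrt s$.
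\end{proposition}

Section~\ref{sec:tight} shows that the ratio $\frac12$ is optimal in both theorems. It also shows that the worst-case question is equivalent to asking whether the failure probability decays faster than every power of $m$.

\subsection{Related work}

For subadditive valuations, the first guarantee was $\Omega(1/\log m)$~\cite{GHS}. It was followed by $\Omega(1/(\log n\log\log n))$~\cite{SS24}, by $\frac1{14\log n}$~\cite{FH}, by $\Omega(1/\log\log n)$~\cite{SS25,Fei25}, and by $\Omega(1/\log^*n)$~\cite{LS}. Constant ratios were obtained by Neogi, Pashkovich and Swamy~\cite{NPS} ($\frac19$-MMS) and by Feige and Fine~\cite{FF} ($\frac18$-MMS and $\frac19$-APS). The ratio $\frac12$ is known for at most four agents and for agents of two types~\cite{CCMS}. Feige's rounding of the configuration LP~\cite{Fei09} gives every agent half of her share in expectation, but not to all agents at once.

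For additive valuations with independent random item values, full MMS allocations exist with high probability~\cite{AMNS,KPW}. The random relabeling model was introduced in~\cite{BHPV} to study envy-freeness beyond additive valuations.

Several ingredients of our proofs are standard. That a random half of a bundle has half of its value with probability at least $\frac12$ is the symmetry argument behind~\cite{Fei09}. The choice of density in Proposition~\ref{prop:stable} is a sprinkling argument, as in the study of threshold phenomena. Serving the smallest demand first, as in Lemma~\ref{lem:tentative}(b), is familiar from work on hereditary set systems~\cite{LV}.

\section{The allocation procedures}\label{sec:procedures}

We use two standard facts. A binomial variable with mean $\mu$ is at least $\lfloor\mu\rfloor$ with probability at least $\frac12$, and at most $\lceil\mu\rceil$ with probability at least $\frac12$~\cite{KB}. We call this the \emph{median bound}. A binomial or hypergeometric variable with $N$ draws deviates from its mean by $t$ or more, in a given direction, with probability at most $e^{-2t^2/N}$. This is Hoeffding's inequality~\cite{Hoeffding}.

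\subsection{Many agents}\label{sec:many}

Call a set \emph{acceptable} for an agent if it is worth at least half of her APS. The \emph{greedy procedure} considers the agents in the order $1,\dots,n$. Agent $i$ takes an acceptable set $A_i$ of minimum size from the set $F_i$ of items not yet taken, with ties broken by a fixed rule. The procedure fails if there is no such set.

The set $F_i$ is determined by $\sigma_1,\dots,\sigma_{i-1}$. Given these permutations, $\sigma_i(F_i)$ is therefore a uniform set of size $|F_i|$. Write $K=m/n$, and note that every APS distribution satisfies $\E|B|\le K$. The following lemma is proved in Section~\ref{sec:availability}.

\begin{lemma}[Availability lemma]\label{lem:availability}
Suppose that $K\ge2$. Fix a subadditive valuation and an APS distribution for it, and let $Q(y)$ be the probability that a bundle from this distribution has at most $y$ items. Let $F$ be a uniform subset of $\M$ of a fixed size $r\ge(m-n)/2$. For every real $0\le y\le2K$, the probability that $F$ contains no acceptable set of size at most $(y+1)/2$ is at most
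\[
e^{-nQ(y)/128}+e^{-n/32}.
\]
\end{lemma}

\begin{lemma}\label{lem:greedy}
If $m\ge2n$, the greedy procedure fails with probability $O(e^{-n/512})$.
\end{lemma}

\begin{proof}
Let $Z_i=2|A_i|-1$, with $Z_i=\infty$ if agent $i$ finds no acceptable set. For the analysis, halt after the first step $i$ at which one of the following happens:
\begin{enumerate}
\item[(a)] $Z_i>2K$;
\item[(b)] $Z_i\le 2K$, $i\le n-1$, and $Z_1+\dots+Z_i>m$.
\end{enumerate}
If neither ever happens, the procedure succeeds. If step $i$ is reached, then at most $(m+n)/2$ items have been taken, so Lemma~\ref{lem:availability} applies. Conditionally on the earlier steps, it gives
\begin{equation}\label{eq:tail}
\Pr[Z_i>y]\le e^{-nQ(y)/128}+e^{-n/32}\qquad(0\le y\le2K),
\end{equation}
where $Q$ belongs to agent $i$. Markov's inequality gives $Q(2K)\ge\frac12$. Hence we halt because of (a) with probability at most $2ne^{-n/256}$.

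\textbf{An exponential moment.} Let $T_i=\min\{\max\{Z_i,0\},2K\}$ if step $i$ is reached, and $T_i=K$ otherwise. Put $\theta=\frac{n}{512K}$ and $\beta=(1+\frac n{256})e^{-n/256}$. We claim that, conditionally on the earlier steps,
\begin{equation}\label{eq:mgf}
\E\, e^{\theta(T_i-K)}\le1+\beta .
\end{equation}
We may assume that step $i$ is reached. Let $G(y)=\int_0^y(1-Q(t))\,dt$, so that $G(y)\le\E|B|\le K$. Since $Q$ is nondecreasing, for $y\le2K$ we have
\[
y=G(y)+\int_0^yQ(t)\,dt\le G(y)+2KQ(y).
\]
Together with the convexity of $q\mapsto e^{-nq/256}$ on $[0,1]$, this gives
\[
e^{\theta y}e^{-nQ(y)/128}\le e^{\theta G(y)}e^{-nQ(y)/256}\le e^{\theta G(y)}\bigl(1-Q(y)+e^{-n/256}\bigr).
\]
Now use \eqref{eq:tail}, and the fact that $G'=1-Q$ almost everywhere:
\begin{align*}
\E\, e^{\theta T_i}&=1+\int_0^{2K}\theta e^{\theta y}\Pr[Z_i>y]\,dy\\
&\le1+\bigl(e^{\theta K}-1\bigr)+2K\theta\, e^{\theta K}e^{-n/256}+e^{2\theta K}e^{-n/32}.
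\end{align*}
Dividing by $e^{\theta K}=e^{n/512}$ proves \eqref{eq:mgf}.

\textbf{The total number of items.} If we halt because of (b), then
\[
\sum_{i=1}^{n-1}(T_i-K)>m-(n-1)K=K.
\]
By \eqref{eq:mgf} and Markov's inequality, this has probability at most $(1+\beta)^{n}e^{-n/512}$. As $n\beta$ is bounded by an absolute constant, the lemma follows.
\end{proof}

When items are scarce, single items suffice.

\begin{lemma}\label{lem:scarce}
If $m<2n$, the greedy procedure fails with probability $O(m^{-2})$.
\end{lemma}

\begin{proof}
An agent whose APS is zero takes the empty set. For any other agent, all bundles of an APS distribution are nonempty, so $K\ge1$. We may thus write $m=n+d$ with $0\le d<n$.

Consider an agent with positive APS, and let $q$ be the probability that her random bundle has at most two items. Then $q+3(1-q)\le K$, so $q\ge(3-K)/2$. By subadditivity, each such bundle contains an item that is acceptable by itself. Each item is used with probability at most $\frac1n$, so there are at least $nq\ge(3n-m)/2$ acceptable items. The fraction of items that are not acceptable is therefore at most $z=\frac{3d}{2m}<\frac34$.

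If every earlier agent took at most one item, then $|F_i|\ge d+(n-i+1)$. In that case $F_i$ contains no acceptable item with probability at most $z^{d+n-i+1}$. The sum over $i$ is at most $4z^{d+1}$. This is zero for $d=0$. For $d\ge1$ it is at most $9d^2(3/4)^{d-1}/m^2=O(m^{-2})$.
\end{proof}

\subsection{Few agents}\label{sec:few}

Throughout this subsection, $\eta=\frac1{16n}$. A \emph{tentative allocation} for bundles $B_1,\dots,B_n$ consists of disjoint sets $X_i\subseteq B_i$ with $|X_i|=\lceil(\frac12+\eta)|B_i|\rceil$. If $|B_i|\ge16n$, this size is at most $(\frac12+2\eta)|B_i|$.

\begin{lemma}\label{lem:tentative}
Let $s\ge16n$.
\begin{enumerate}
\item[(a)] If $s\le m/n$ and $B_1,\dots,B_n$ are independent uniform sets of $s$ items, then they have a tentative allocation with probability at least $1-ne^{-s/(8n^2)}$.
\item[(b)] If every agent has $n$ disjoint bundles of at least $s$ items each, then one can choose a bundle for every agent so that the chosen bundles have a tentative allocation.
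\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x=\lceil(\frac12+\eta)s\rceil\le(\frac12+\frac1{8n})s$. The agents in turn take $x$ unused items from their bundles. Given the earlier steps, the number of unused items in $B_i$ is hypergeometric, with mean at least
\[
s-\tfrac{n-1}{n}x=x+\bigl(s-(2-\tfrac1n)x\bigr)\ge x+\tfrac{s}{4n}.
\]
Apply Hoeffding's inequality and a union bound.

(b) Call a bundle $B$ of an unserved agent \emph{available} if it has at least $\lceil(\frac12+\eta)|B|\rceil$ unused items. As long as possible, choose a smallest available bundle $B$, give its agent that many of its unused items, and put a price of $1/|B|$ on each of them. Unused items have price zero. The items of a served agent have total price at most $\frac12+2\eta$.

Suppose that some agent is never served, and let $B$ be any of her bundles. It is available at the start but not at the end. When it ceases to be available, more than $(\frac12-2\eta)|B|$ of its items have been used. These were taken in steps in which $B$ was a candidate, so each has price at least $1/|B|$. Summing over her $n$ disjoint bundles gives
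\[
n(\tfrac12-2\eta)<(n-1)(\tfrac12+2\eta).
\]
This says that $2\eta(2n-1)>\frac12$, which is false.
\end{proof}

\begin{lemma}[Repair lemma]\label{lem:repair}
Fix bundles $B_1,\dots,B_n$ of sizes $s_i\ge s$, and a tentative allocation $X_1,\dots,X_n$ for them. For each $i$, fix a subadditive valuation $u_i$ on a set $C_i$ of $s_i$ items. Let $\tau_i:B_i\to C_i$ be independent uniform bijections. With probability $1-O(n^3s^{-1/4})$, there are disjoint sets $A_i\subseteq B_i$ with $u_i(\tau_i(A_i))\ge u_i(C_i)/2$ for all $i$.
\end{lemma}

\begin{proof}
Put $\rho=4ns^{-1/4}$. If $\rho>\eta$, then $n^3s^{-1/4}>\frac1{64}$ and there is nothing to prove. So assume that $\rho\le\eta$. Then $s\ge16n$, and both $X_i$ and $B_i\setminus X_i$ have at least $s_i/4$ items.

Stability refers to Proposition~\ref{prop:stable}, applied to $u_i$ and $C_i$ with these $\rho$ and $\eta$. For every $X\subseteq C_i$, fix in advance a stable set $\Phi_i(X)$ with $|\Phi_i(X)\setminus X|\le s_i^{9/16}$. If there is none, call $X$ \emph{unlucky} and put $\Phi_i(X)=X$.

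For distinct agents, write $k\prec i$ if $s_k\le s_i^{3/4}$, and write $k\sim i$ if neither $k\prec i$ nor $i\prec k$. The procedure is as follows.
\begin{enumerate}
\item \textbf{Tentative allocation.} Agent $i$ starts with $X_i$.
\item \textbf{Repair.} She claims $Y_i=\tau_i^{-1}(\Phi_i(\tau_i(X_i)))$. Let $R_i=Y_i\setminus X_i$.
\item \textbf{Contention resolution.} She receives $A_i=Y_i\setminus L_i$, where
\[
L_i=B_i\cap\Bigl(\bigcup_{k\prec i}B_k\ \cup\ \bigcup_{k\sim i}R_k\Bigr).
\]
\end{enumerate}

The sets $A_i$ are disjoint. If $k\prec i$, then $A_i$ avoids $B_k\supseteq A_k$. If $k\sim i$, then an item of $A_i\cap A_k$ would lie in neither $R_i$ nor $R_k$. It would thus lie in $X_i\cap X_k$, which is empty.

The losses are small. If $k\prec i$ then $|B_k|\le s_i^{3/4}$, and if $k\sim i$ then $|R_k|\le s_k^{9/16}\le s_i^{3/4}$. Hence $|L_i|\le ns_i^{3/4}$.

Fix an agent $i$. By Proposition~\ref{prop:stable} with $\lambda=s_i^{1/16}-1$, the set $\tau_i(X_i)$ is unlucky with probability at most
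\[
2\exp\bigl(-2(s^{1/16}-1)^2\bigr)=O(s^{-1/4}).
\]
Now condition on all $\tau_k$ with $k\ne i$. This determines $L_i$. Condition also on $\tau_i(X_i)=X$, where $X$ is not unlucky. This determines the stable set $Y=\Phi_i(X)$. The sets $\tau_i(L_i\cap X_i)$ and $\tau_i(L_i\setminus X_i)$ are now independent uniform subsets, of fixed sizes, of $X$ and $C_i\setminus X$.

Let $W$ contain each item of $C_i$ independently with probability $\rho$. Let $H$ be the event that $W$ has at least $|L_i|$ items in each of $X$ and $C_i\setminus X$. The two counts are independent, and each has mean at least $\rho s_i/4\ge ns_i^{3/4}\ge|L_i|$. By the median bound, $\Pr[H]\ge\frac14$. Given $H$, taking uniform subsets of the appropriate sizes from $W\cap X$ and $W\setminus X$ produces a subset of $W$ that is distributed as $\tau_i(L_i)$. Monotonicity and stability give
\begin{align*}
\Pr\bigl[u_i(Y\setminus\tau_i(L_i))<\tfrac12u_i(C_i)\bigr]
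&\le\Pr\bigl[u_i(Y\setminus W)<\tfrac12u_i(C_i)\bigm|H\bigr]\\
&\le\frac{16\rho}{\eta}=1024\,n^2s^{-1/4}.
\end{align*}
Since $\tau_i(A_i)=Y\setminus\tau_i(L_i)$, a union bound over the agents completes the proof.
\end{proof}

\section{Concentration for subadditive valuations}\label{sec:concentration}

It remains to prove Lemma~\ref{lem:availability} and Proposition~\ref{prop:stable}. For a set $S$, let $S_p$ denote a random subset that contains each item of $S$ independently with probability $p$.

\subsection{Finding a small acceptable set}\label{sec:availability}

The bundles of an APS distribution may overlap. In place of independence we use the following inequality.

\begin{theorem}[Finner~\cite{Finner}]\label{thm:finner}
Consider independent random variables indexed by $\M$. For each $B$ in a family of nonempty subsets of $\M$, let $f_B\ge0$ depend only on the variables in $B$, and let $w_B>0$. If $\sum_{B\ni e}w_B\le1$ for every $e\in\M$, then
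\[
\E\prod_Bf_B^{w_B}\le\prod_B(\E f_B)^{w_B}.
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:availability}]
If the APS is zero, the empty set is acceptable. So assume that it is positive, and let $D$ be the APS distribution. Put $p=\frac12-\frac1{2\sqrt K}$ and $X=\M_p$. Since $K\ge2$,
\[
r-pm\ge\tfrac12\sqrt{mn}\,\bigl(1-K^{-1/2}\bigr)\ge\tfrac18\sqrt{mn}.
\]
Hoeffding's inequality gives $\Pr[|X|>r]\le e^{-n/32}$. We can therefore couple $X$ and $F$ so that $X\subseteq F$ except with this probability.

\textbf{One bundle.} Let $B$ be in the support of $D$, with $b=|B|\le y$. Let $\mathcal H$ be the family of subsets of $B$ of size at least $b/2$. By the Cauchy--Schwarz inequality,
\begin{align*}
\tfrac14\le\Pr[B_{1/2}\in\mathcal H]^2
&\le\Pr[B_p\in\mathcal H]\sum_{S\subseteq B}\frac{4^{-b}}{\Pr[B_p=S]}\\
&=\Pr[B_p\in\mathcal H]\,\bigl(4p(1-p)\bigr)^{-b}.
\end{align*}
Here $(4p(1-p))^b\ge(1-\frac1K)^{2K}\ge\frac1{16}$. Hence $|X\cap B|\ge\lceil b/2\rceil$ with probability at least $\frac1{64}$.

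Given this event, a uniform $\lceil b/2\rceil$-subset of $X\cap B$ is a uniform $\lceil b/2\rceil$-subset of $B$. Such a set is acceptable with probability at least $\frac12$. Indeed, in a random ordering of $B$, the first $\lceil b/2\rceil$ items and the last $\lceil b/2\rceil$ items cover $B$, so one of these two sets is acceptable.

Let $f_B$ be the indicator of the event that $X\cap B$ contains no acceptable set of size $\lceil b/2\rceil$. We have shown that $\E f_B\le1-\frac1{128}$.

\textbf{All bundles.} Apply Theorem~\ref{thm:finner} to the bundles of size at most $y$ in the support of $D$, with $w_B=nD(B)$. The probability that all the $f_B$ equal one is at most $(1-\frac1{128})^{nQ(y)}\le e^{-nQ(y)/128}$. Since $\lceil b/2\rceil\le(y+1)/2$, the lemma follows.
\end{proof}

\subsection{The distance to a stable set}

We use McDiarmid's inequality~\cite{McDiarmid}. Suppose that $d$ is a function of $s$ independent variables, and that changing one variable changes $d$ by at most one. Then $d$ deviates from its mean by $t$ or more, in a given direction, with probability at most $e^{-2t^2/s}$.

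\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Call a set \emph{good} if its value is at least $u(B)/2$, and let $g(p)=\Pr[B_p\text{ is good}]$. The function $g$ is nondecreasing. Also $g(\frac12)\ge\frac12$, because every subset of $B$ is good or has a good complement.

Let $\ell=\lfloor\eta/\rho\rfloor\ge\eta/(2\rho)$. The increments of $g$ along $\frac12,\frac12+\rho,\dots,\frac12+\ell\rho$ sum to at most $\frac12$. So some $p\in[\frac12+\rho,\frac12+\eta]$ satisfies
\[
g(p)-g(p-\rho)\le\frac1{2\ell}\le\frac\rho\eta .
\]
Delete each item of $B_p$ independently with probability $\rho$. The result is distributed as $B_{(1-\rho)p}$, and $(1-\rho)p\ge p-\rho$. The probability that $B_p$ is good before the deletion but not after it is thus at most $\rho/\eta$. By Markov's inequality, $B_p$ is good but not stable with probability at most $\frac14$. Consequently, $B_p$ is stable with probability at least $\frac14$.

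For $S\subseteq B$, let $d(S)$ be the minimum of $|Y\setminus S|$ over stable sets $Y$. Adding an item to $S$ lowers $d$ by zero or one. McDiarmid's inequality gives
\[
\tfrac14\le\Pr[d(B_p)=0]\le\exp\bigl(-2(\E\,d(B_p))^2/s\bigr),
\]
so $\E\,d(B_p)\le\sqrt s$. A second application gives $\Pr[d(B_p)>t]\le e^{-2\lambda^2}$ for $t=(1+\lambda)\sqrt s$.

Finally, $|X|\ge ps$, so by the median bound $|B_p|\le|X|$ with probability at least $\frac12$. On this event $B_p$ can be extended at random to a uniform set of size $|X|$, which does not increase $d$. Hence $\Pr[d(X)>t]\le2e^{-2\lambda^2}$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m<2n$, use Lemma~\ref{lem:scarce}. For $m\ge2n$, Lemma~\ref{lem:greedy} gives the bound $O(e^{-n/512})$, which is $O(m^{-1/4})$ when $n\ge128\ln m$.

Suppose that $n<128\ln m$, and let $s=\lfloor m/n\rfloor$. We may assume that $m$ exceeds a suitable absolute constant, so that $s\ge16n$. An APS distribution of $u_i$ has a bundle with at most $s$ items. Extend it to a set $C_i$ of exactly $s$ items, so that $u_i(C_i)\ge\APS_i$. The sets $B_i=\sigma_i^{-1}(C_i)$ are independent and uniform. By Lemma~\ref{lem:tentative}(a), they have a tentative allocation except with probability $ne^{-s/(8n^2)}=O(n^3/s)$.

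Condition on $B_1,\dots,B_n$, and fix a tentative allocation that depends only on these sets. The restrictions of the $\sigma_i$ to the $B_i$ are independent uniform bijections onto the $C_i$. Lemma~\ref{lem:repair} therefore gives a $\frac12$-APS allocation. The total failure probability is
\[
O(n^3s^{-1/4})=O\bigl((\ln m)^{13/4}m^{-1/4}\bigr)=O(m^{-1/5}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inside}]
We may assume that $s\ge16n$, since otherwise the bound is trivial. Lemma~\ref{lem:tentative}(b) selects a bundle $B_i$ from each MMS partition, together with a tentative allocation. This choice does not depend on the permutations. The restrictions of the $\sigma_i$ to the $B_i$ are independent uniform permutations, and $u_i(B_i)\ge\MMS_i$. Apply Lemma~\ref{lem:repair} with $C_i=B_i$.
\end{proof}

\subsection{Tightness}\label{sec:tight}

We first show that the ratio cannot be improved. Let $n\ge2$ and $s=\lfloor m/n\rfloor\ge1$. For each agent, fix a partition of $\M$ into $n$ bundles of at least $s$ items. Let a set have value $2$ if it contains one of her bundles, value $0$ if it is empty, and value $1$ otherwise. This valuation is monotone and subadditive, and its MMS is $2$. To get more than half of her MMS, an agent needs a whole bundle.

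After relabeling, a given bundle of agent~1 and a given bundle of agent~2 are disjoint with probability at most $(1-s/m)^s\le e^{-s^2/m}$. So with probability at least $1-n^2e^{-s^2/m}$, no $\alpha$-MMS allocation exists for any $\alpha>\frac12$. This probability tends to one whenever $m/(n^2\ln n)\to\infty$.

For Theorem~\ref{thm:inside}, take $m\ge n^2$ and choose the partitions so that every bundle of agent~1 meets every bundle of agent~2. Permutations inside bundles do not change the valuations above, so the same conclusion holds with probability one.

We next consider the rate of convergence. Let $\varepsilon(n,m)$ be the supremum, over subadditive $u_1,\dots,u_n$ on $m$ items, of the probability that the relabeled instance has no $\frac12$-MMS allocation.

\begin{proposition}\label{prop:rate}
Fix $n$. Every subadditive instance with $n$ agents has a $\frac12$-MMS allocation if and only if $m^c\varepsilon(n,m)\to0$ as $m\to\infty$ for every $c$.
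\end{proposition}

\begin{proof}
If every instance has such an allocation, then $\varepsilon(n,m)=0$. Otherwise, take a counterexample on a set $\M_0$ of $m_0$ items, and add $m-m_0$ items that never affect any value. The shares do not change. With probability at least $m^{-(n-1)m_0}$, all the maps $\sigma_i^{-1}$ agree on $\M_0$. The relabeled instance is then a copy of the counterexample. Hence $\varepsilon(n,m)\ge m^{-(n-1)m_0}$ for all $m\ge m_0$.
\end{proof}

\section{Discussion}

Under random relabeling, the optimal MMS ratio for subadditive valuations is exactly $\frac12$. The worst-case question of~\cite{FF} remains open. We have not optimized the exponent $\frac15$ in Theorem~\ref{thm:main}, but by Proposition~\ref{prop:rate}, a superpolynomial rate would answer that question.

Our results restrict the form of a counterexample. It cannot be a typical large instance drawn from independent distributions that treat the items symmetrically. If its bundles are large relative to $n$, it also cannot rely only on how the MMS partitions intersect. Which subsets of a bundle an agent finds valuable would have to be coordinated with the other agents.

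The repair procedure shows where such coordination could matter. It uses randomness twice: to place the tentative set close to a stable set, and to ensure that the items claimed by other agents are not the critical ones. A worst-case proof along these lines would have to obtain both properties through the choice of the bundles and of the tentative allocation.

\end{document}
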